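\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cE}{{\cal E}}
\newcommand{\dist}{{\rm dist}}

\title{Sharp forms of Ancona's Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine the best uniform constant in the $L^1$ form of Ancona's Hardy inequality. On every simply connected proper subdomain of the plane, with $d$ the distance to the boundary, one has $\int |u|/d^2\le \sqrt{1+\pi^2/4}\int|\nabla u|/d$, and the slit plane is extremal. This is the sharp linear isoperimetric inequality for the quasihyperbolic metric. We also prove that the best uniform $L^p$ Hardy constant of these domains is asymptotic, as $p\to1$, to the constant of convex domains. Finally, we extend Ancona's bound $1/16$ to every dimension $n\ge2$ and every $p>n-1$, with an explicit constant which is optimal up to a factor $4$ for $p\ge2$.
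\end{abstract}

\parskip=5pt

\section{Introduction}

Let $\Omega\subsetneq\R^n$ be a domain and let $d(x)=d_\Omega(x)=\dist(x,\partial\Omega)$. For $p\in]1,\infty[$ the $L^p$ Hardy constant $H_p(\Omega)$ is the largest $c\ge0$ such that
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^pdx\ge c\int_\Omega\frac{|u|^p}{d^p}dx,\qquad u\in C^\infty_c(\Omega).
\end{equation}
Behind (\ref{hardy}) stands a family of $L^1$ inequalities. For $s>0$ we let $h_s(\Omega)$ be the largest $c\ge0$ such that
\begin{equation}\label{hardy1}
\int_\Omega\frac{|\nabla u|}{d^s}dx\ge c\int_\Omega\frac{|u|}{d^{s+1}}dx,\qquad u\in C^\infty_c(\Omega).
\end{equation}
One always has $H_p\ge(h_{p-1}/p)^p$. For convex domains $h_s=s$ and $H_p=c_p:=((p-1)/p)^p$, see \cite{MMP,Av,Ps}. In the plane, $H_2$ is the bottom of the spectrum of the quasihyperbolic metric $|dz|/d(z)$, and $h_1$ is its Cheeger constant.

Barbatis and Lamberti \cite{BL} described the response of $H_p(\Omega)$ to small deformations of $\Omega$. They also noted how few lower bounds are available without mean convexity, especially for $p\ne2$. The global version of their problem asks how small the constant can become when only the topology of $\Omega$ is prescribed. The basic result is due to Ancona \cite{An}, who deduced from Koebe's one-quarter theorem that $H_2(\Omega)\ge1/16$ for all simply connected planar domains. Finding the best uniform constant and the extremal domains is a well known problem, see \cite{BT} and \cite[Problem 1]{Ba}. Exact values are known for sectors and quadrilaterals \cite{Da,BT}, and better bounds hold under an exterior cone condition \cite{LS}. For the whole class, \cite{Ba} records only that the best constant lies between $1/16$ and the value $0.205\ldots$ of the slit plane. Explicit, non-sharp lower bounds for $h_1$ follow from work of Avkhadiev \cite{Av}. The opposite problem, that of the largest Hardy constant, was recently solved by Yessirkegenov \cite{Ye}.

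In this paper we solve the $L^1$ form of the problem. In Theorem \ref{main} we prove that
\begin{equation}\label{intro1}
\min_\Omega h_1(\Omega)=\frac{2}{\sqrt{4+\pi^2}},
\end{equation}
where $\Omega$ runs over all simply connected proper subdomains of the plane, and that the slit plane attains the minimum. It follows that $H_2(\Omega)\ge1/(4+\pi^2)>1/16$. We do not determine the best uniform value of $H_2$.

The proof of (\ref{intro1}) uses no distortion theorem. We bound the quasihyperbolic isoperimetric deficit of a set from below by an action integral along $\partial\Omega$. We then slide a disc through the complement of $\Omega$, and compare the action of the part of $\partial\Omega$ cut off by the disc with the least action of a path around the disc itself. This comparison becomes monotone once the length element is replaced by a slightly smaller one, built from the equation $ae^a=\frac\pi2\cos b$.

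We subsequently turn to (\ref{hardy}) for general $p$. In Theorem \ref{pone} we show that, over the same class of domains,
\begin{equation}\label{intro2}
\lim_{p\to1}\ c_p^{-1}\inf_\Omega H_p(\Omega)=1 .
\end{equation}
Thus in this limit simple connectivity is as good as convexity. The statement is necessarily one-sided, since $H_p/c_p\to\infty$ for the Koch snowflake \cite{Ye}. In Theorem \ref{ndim} we prove that if $\R^n\setminus\Omega$ has no bounded component and $p>n-1$, then
\begin{equation}\label{intro3}
H_p(\Omega)\ge\Big(\frac{(p-1)(p-n+1)}{p^2}\Big)^p .
\end{equation}
For $n=p=2$ this is exactly Ancona's theorem, which thereby receives a short real-variable proof. The positivity of $H_p(\Omega)$ in this range follows from Lewis' theorem on uniformly fat sets \cite{Le}. For $p>n$, inequality (\ref{intro3}) improves on the bound $((p-n)/p)^p$ valid for all domains \cite{Av}.

Section 2 fixes the notation and collects some classical tools. The sharp $L^1$ inequality is proved in Section 3. Section 4, which does not depend on Section 3, contains the proofs of (\ref{intro2}) and (\ref{intro3}).

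\section{Preliminaries}

We identify $\R^2$ with $\C$. A {\em polygon} is a bounded Jordan domain whose boundary consists of finitely many segments. We write $|E|$ for the area of a region and $|\gamma|$ for the length of a curve. The letter $c$ denotes positive constants, not necessarily the same at each occurrence.

We use two classical results. The first is the inequality of Sz.-Nagy \cite{SN} on interior parallels. If $G$ is a bounded Jordan domain whose boundary consists of finitely many segments and circular arcs, then
\begin{equation}\label{nagy}
{\rm length}\,\{x\in G: d_G(x)=t\}\le|\partial G|-2\pi t\qquad\mbox{for a.e. }t\in]0,\sup\nolimits_Gd_G[ .
\end{equation}
In particular $2\pi\sup_Gd_G\le|\partial G|$ and, by the coarea formula,
\begin{equation}\label{nagy2}
|\{x\in G:d_G(x)<t\}|\le t|\partial G|,\qquad t>0 .
\end{equation}

The second is the Fej\'er--Riesz inequality \cite{FR}, in the form noted by Beckenbach \cite{Be}. If $v$ is subharmonic near the disc $|z|\le\rho$ and continuous on its boundary, then
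\begin{equation}\label{fejer}
\int_{-\rho}^\rho e^{v(x)}dx\le\frac12\int_{|z|=\rho}e^{v}|dz| .
\end{equation}
This is the usual inequality for a holomorphic function $g$, applied with $\log|g|$ equal to the Poisson integral of $v$.

The following reductions are standard.

\begin{lem}\label{red}
Let $\Omega\subsetneq\R^n$ be a domain and $s>0$.
\begin{itemize}
\item[{\rm (i)}] For all $p\ge1$ and $u\in C^\infty_c(\Omega)$,
\[
\int_\Omega|\nabla u|^pd^{\,p-1-s}dx\ge\Big(\frac{h_s(\Omega)}{p}\Big)^p\int_\Omega|u|^pd^{-1-s}dx .
\]
In particular $H_p(\Omega)\ge(h_{p-1}(\Omega)/p)^p$ for $p>1$.
\item[{\rm (ii)}] If $n=2$, then $h_s(\Omega)$ is the infimum of $\int_{\partial E}d^{-s}|dz|\big/\int_Ed^{-1-s}dx$ over all piecewise smooth open sets $E\subset\subset\Omega$. If $\Omega$ is simply connected, it suffices to consider polygons.
\end{itemize}
\end{lem}
{\em Proof.} By mollification, (\ref{hardy1}) extends to Lipschitz functions with compact support. Applying it to $|u|^p$ and using H\"older's inequality gives (i). The first part of (ii) follows by approximating characteristic functions and, conversely, by applying the coarea formula and Sard's theorem to $u$. It is enough to consider connected sets $E$. If $\Omega$ is simply connected, the holes of $E$ lie in $\Omega$, and filling them decreases the quotient. The resulting Jordan domain can be approximated by polygons. \hfill$\Box$

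\section{The best constant in the $L^1$ inequality}

Throughout this section we write
\[
\kappa=\sqrt{1+\pi^2/4},\qquad A(E)=\int_E\frac{dx}{d^2},\qquad L(\gamma)=\int_\gamma\frac{|dz|}{d}.
\]
Our aim is the inequality $A(E)\le\kappa L(\partial E)$. We begin with the function that defines the modified length element.

\begin{lem}\label{profile}
There exist $b_*>0$ and an even, strictly concave, piecewise smooth $C^1$ function $a:\,]-b_*,b_*[\,\to\R$, with $a(0)>0$ and $a(b)\to-\infty$ as $|b|\to b_*$, such that:
\begin{itemize}
\item[{\rm (i)}] $\max\{1+a(b),0\}^2+b^2\le\kappa^2$ for all $b$;
\item[{\rm (ii)}] $a$ is smooth except at two points, at which $a<0$, and the function
\[
\Phi:=a+(2+a)a'^2+(1+a)a''
\]
vanishes where $a\ge0$ and is nonnegative where $a<0$.
\end{itemize}
\end{lem}
{\em Proof.} Let $b_0\in]\pi/2,\pi[$ satisfy $\frac\pi2\cos b_0=-1/e$. For $|b|\le b_0$ we first define $a(b)\ge-1$ by
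\begin{equation}\label{lambert}
a\,e^{a}=\frac\pi2\cos b .
\end{equation}
Since $e^a\Phi=(ae^a)''+ae^a$, we have $\Phi=0$ on $]-b_0,b_0[$. This gives $a''<0$ where $a>0$. Where $-1<a\le0$ we have
\[
|a'|=\frac{\pi|\sin b|}{2(1+a)e^a}\ge\sqrt{\pi^2/4-e^{-2}}>1,
\]
so $a''<0$ there too. Moreover $a\to-1$ and $a'\to-\infty$ as $b\to b_0$.

For $0\le b\le\kappa$ put $\rho=\sqrt{\kappa^2-b^2}$ and $w(b)=(\rho-1)e^{\rho-1}-\frac\pi2\cos b$. For $0<b<\kappa$ the derivative $w'=\frac\pi2\sin b-be^{\rho-1}$ has the sign of
\[
k(b)=\log\frac{\pi\sin b}{2b}+1-\rho .
\]
The partial fraction expansion of the cotangent gives
\[
\frac{k'(b)}{b}=\frac1\rho-\sum_{j=1}^\infty\frac{2}{j^2\pi^2-b^2}\ge\frac1\kappa-\frac1{3(1-\kappa^2/\pi^2)}>0,
\]
because $\kappa<1.87$ and $3(1-\kappa^2/\pi^2)>1.94$. Since $k(\pi/2)=w(\pi/2)=0$, we get $w(b)>0$ for $b\ne\pi/2$. From $w(\kappa)>0$ we obtain $b_0<\kappa$. As $ae^a$ is increasing for $a\ge-1$, the inequality $w\ge0$ gives $1+a\le\rho$ on $[0,b_0]$, which is (i).

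We now modify $a$ near $\pm b_0$. For $b_1\in]\pi/2,b_0[$ put $a_1=a(b_1)$, $v_1=-a'(b_1)>1$ and $b_*=b_1+1/v_1$. Since $b_0<\kappa$, we can fix $b_1$ so close to $b_0$ that $(1+a_1)^2+b_*^2\le\kappa^2$. We keep (\ref{lambert}) for $|b|\le b_1$ and set
\[
a(b)=a_1+\log\big(1-v_1(|b|-b_1)\big),\qquad b_1<|b|<b_* .
\]
The new function is $C^1$, strictly concave, and satisfies (i). For $|b|>b_1$ we have $a<0$ and $a''=-a'^2$. Hence there
\[
\Phi=a+a'^2=a+v_1^2e^{2(a_1-a)}\ge1+a_1>0 ,
\]
which completes the proof. \hfill$\Box$

For $m\ge0$ and $v\in\R$ we define
\begin{equation}\label{F}
F(m,v)=\sup_{|b|<b_*}\big(a(b)m+bv\big).
\end{equation}
This function is convex and positively homogeneous. By Lemma \ref{profile} (i),
\begin{equation}\label{Fbounds}
a(0)m=F(m,0)\le F(m,v)\le\kappa\sqrt{m^2+v^2}-m .
\end{equation}
For $m>0$ the supremum is attained at the unique $b$ with $v=-ma'(b)$. In this region $F$ is of class $C^1$, with $F_m=a(b)$ and $F_v=b$.

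Next we study a model problem, which describes paths around a disc of radius $r$. For $\xi=(r,\beta,y_-,y_+)$ with $r>0$, $0<\beta<\pi$ and $y_\pm\in\R$, let
\begin{equation}\label{V}
V(\xi)=\inf\int_{-\beta}^{\beta}\big(F(1+re^{-y},y')+y\big)\,d\theta ,
\end{equation}
the infimum being over Lipschitz functions $y(\theta)$ with $y(\pm\beta)=y_\pm$.

\begin{lem}\label{model}
The function $V$ is finite and locally Lipschitz, and has the following properties.
\begin{itemize}
\item[{\rm (i)}] $V(\xi)\ge0$ if $r\ge1/a(0)$.
\item[{\rm (ii)}] $V(r,\beta_1+\beta_2,y_-,y_+)\le V(r,\beta_1,y_-,y_0)+V(r,\beta_2,y_0,y_+)$ if $\beta_1+\beta_2<\pi$.
\item[{\rm (iii)}] For every $\xi$ there exist $b_\pm\in]-b_*,b_*[$ and $\cE,Q\in\R$ such that, with $q_\pm=a(b_\pm)e^{-y_\pm}$,
\begin{eqnarray}
&&\cE=a(b_+)(1+re^{-y_+})+y_+=a(b_-)(1+re^{-y_-})+y_- ,\label{energy}\\
&&V(\xi+\zeta)\le V(\xi)+(Q,2\cE,-b_-,b_+)\cdot\zeta+o(|\zeta|)\quad\mbox{as }\zeta\to0,\label{super}\\
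&&Q\cos\beta\le(q_++q_-)\sin\beta .\label{key}
\end{eqnarray}
\end{itemize}
\end{lem}
{\em Proof.} By (\ref{Fbounds}) the integrand in (\ref{V}) is at least $a(0)(1+re^{-y})+y$, with equality where $y'=0$. This expression decreases for $y<\bar y:=\log(a(0)r)$, increases for $y>\bar y$, and its minimum exceeds $\bar y$. This proves that $V$ is finite and that (i) holds. It also shows that truncating $y$ to the smallest interval containing $y_-,y_+,\bar y$ does not increase the integral. Statement (ii) follows by joining two competitors. We prove the rest in three steps.

Step 1. The infimum is attained. Add $\epsilon y'^2$ to the integrand, $0<\epsilon\le1$. By the classical theory (see \cite{BGH}) the new problem has a minimizer $y_\epsilon\in C^1$, which we may take with values in the interval just described. It satisfies the Du Bois-Reymond equation
\[
a(b)m+y_\epsilon-\epsilon y_\epsilon'^2={\rm const},\qquad\mbox{where }m=1+re^{-y_\epsilon},\quad y'_\epsilon=-ma'(b).
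\]
Evaluating the constant at a point where $y_\epsilon'=(y_+-y_-)/(2\beta)$, we see that $a(b)$ is bounded below on $[-\beta,\beta]$. Hence $|b|$ stays away from $b_*$ and $y_\epsilon'$ is bounded. These bounds are uniform in $\epsilon$ and locally uniform in $\xi$. By compactness and lower semicontinuity, a subsequence of $y_\epsilon$ converges to a minimizer $y$ for (\ref{V}) which obeys the same bounds.

The Euler--Lagrange equation shows that $y$ and $b=F_v(1+re^{-y},y')$ are of class $C^1$, and that
\begin{equation}\label{EL}
y'=-(1+\rho)\,a'(b),\qquad b'=1-\rho\,a(b),\qquad\mbox{where }\rho=re^{-y}.
\end{equation}
It follows that $\cE=a(b)(1+\rho)+y$ is constant. We set $b_\pm=b(\pm\beta)$, $q=a(b)e^{-y}$ and $Q=\int_{-\beta}^\beta q\,d\theta$. Then (\ref{energy}) holds.

Step 2. Put $\theta=\beta\sigma$ and write each competitor as $y=\frac{1-\sigma}2y_-+\frac{1+\sigma}2y_++\eta(\sigma)$, with $\eta(\pm1)=0$. The integral in (\ref{V}) becomes
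\begin{equation}\label{I}
{\cal I}(\xi,\eta)=\int_{-1}^1\Big(F\big(\beta(1+re^{-y}),\partial_\sigma y\big)+\beta y\Big)d\sigma .
\end{equation}
This is of class $C^1$ in $\xi$, and its gradient is locally bounded, uniformly over functions $\eta$ with bounded Lipschitz constant. By Step 1, $V$ is therefore locally Lipschitz. At the minimizer, (\ref{EL}) gives $\nabla_\xi{\cal I}=(Q,2\cE,-b_-,b_+)$. This proves (\ref{super}).

Step 3. Let $\chi=(1+a)a'$, so that $\Phi=a+\chi'+\chi a'$. From (\ref{EL}) we get $q'=e^{-y}\chi(b)$, so $q'$ is Lipschitz. Where $a(b)<0$ we have $b'\ge1$, so $b$ meets the two exceptional points of Lemma \ref{profile} only finitely often. Elsewhere
\begin{eqnarray*}
e^y(q''+q)&=&a+\chi'(1-\rho a)+\chi a'(1+\rho)\\
&=&(1-\rho a)\,\Phi+\rho\,(a^2+\chi^2)\ \ge\ 0,
\end{eqnarray*}
by Lemma \ref{profile} (ii). Integrating by parts twice, we obtain
\[
0\le\int_{-\beta}^\beta(q''+q)(\cos\theta-\cos\beta)\,d\theta=(q_++q_-)\sin\beta-Q\cos\beta ,
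\]
which is (\ref{key}). \hfill$\Box$

We shall work with the following class of domains.

{\bf Definition.} Consider finitely many open discs with connected union. Assume that no two of their boundary circles are tangent, and that no three have a common point or a common tangent line. The Jordan domain enclosed by the outer boundary of the union is called {\em admissible}, provided it is not a disc.

Let $\Omega$ be admissible, and orient $\partial\Omega$ clockwise, so that the exterior lies on the left. Then $\partial\Omega$ consists of consecutive closed arcs $I_1,\dots,I_N$, $N\ge2$, where $I_j\subset\partial D_j$ and $D_j=B(z_j,R_j)\subset\Omega$. We call the points $z_j$ the {\em centres} of $\Omega$. The arc $I_j$ ends, and $I_{j+1}$ begins, at a {\em corner} $\tau_j$, where $\Omega$ has interior angle $\pi+\alpha_j$ with $0<\alpha_j<\pi$. At $\tau_j$ there is a {\em fan} of inner normals of opening $\alpha_j$, running from the direction of $z_j$ to that of $z_{j+1}$.

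We parametrize all inner normals, in their natural order, by a variable $\omega$ on a circle $S$. We denote by $\tau(\omega)$ the base point, by $e^{i\theta(\omega)}$ the direction, and by $\ell(\omega)$ the arc length along $\partial\Omega$. The parameter is chosen so that
\[
(\ell',\theta')=(1,-1/R_j)\ \mbox{ on }I_j,\qquad(\ell',\theta')=(0,1)\ \mbox{ on the fans}.
\]
Thus $\tau'=ie^{i\theta}\ell'$ and $\int_S\theta'd\omega=-2\pi$. Put $X(\omega,t)=\tau(\omega)+te^{i\theta(\omega)}$, and let $T(\omega)$ be the largest $t$ with $d(X(\omega,t))=t$. The segment $\{X(\omega,t):0<t\le T(\omega)\}$ is called a {\em ray}, and $M$ denotes the set of the endpoints $X(\omega,T(\omega))$.

The rays issuing from $I_j$ all end at $z_j$. Now let $\omega$ be interior to the fan at $\tau_j$. The disc $B(X(\omega,T(\omega)),T(\omega))$ touches $\partial\Omega$ at a second point. If that point is interior to an arc $I_k$, the disc lies in $D_k$, and it equals $D_k$ because $\tau_j\notin D_k$. So in every case its boundary contains a second corner. Hence the rays of the fan end on the boundary of the convex set
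\[
P_j=\{z:|z-\tau_j|\le|z-\tau_k|\mbox{ for all }k\},
\]
along a polygonal arc $M_j$ from $z_j$ to $z_{j+1}$.

Consequently $T$ is continuous, $M=\bigcup_jM_j$, and $X$ maps $\{0<t<T(\omega)\}$ homeomorphically onto $\Omega\setminus M$. In these coordinates $d=t$ and
\begin{equation}\label{coord}
|dz|^2=(\ell'+t\theta')^2d\omega^2+dt^2,\qquad\ell'+t\theta'\ge0 .
\end{equation}
Near all but finitely many points of $M$, the function $d$ has the form $\min\{|z-\tau_j|,|z-\tau_k|\}$. Away from $M$ and from the $2N$ extreme rays of the fans, it is locally $|z-\tau_j|$ or $R_j-|z-z_j|$. With these exceptions, $d$ is therefore {\em locally symmetric} under reflection in the segments of $M$ and in the rays.

The next lemma replaces $\partial E$ by a graph over $S$.

\begin{lem}\label{graph}
Let $\Omega$ be admissible with $|\partial\Omega|=2\pi$, and let $E\subset\subset\Omega$ be a polygon containing all the centres. For every $\epsilon>0$ there is a Lipschitz function $y\le\log T$ on $S$ such that
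\begin{equation}\label{deficit}
\kappa L(\partial E)-A(E)+\epsilon\ge J(S),
\end{equation}
where, for $S'\subset S$,
\[
J(S')=\int_{S'}\big(F(\ell'e^{-y}+\theta',y')+y\,\theta'\big)\,d\omega .
\]
\end{lem}
{\em Proof.} Since $A(E)$ and $L(\partial E)$ depend continuously on the vertices of $E$, we may assume that $E$ is in general position, in the following sense. No vertex of $E$ lies on $M$ or on an extreme ray of a fan; $\partial E$ avoids the vertices of $M$; and no line through two vertices of $E$ contains a corner or a centre. Then the sides of $E$ are transversal to $M$ and to the rays, and each ray contains at most one vertex of $E$.

Step 1. Let $t(\omega)$ be the least $t>0$ with $X(\omega,t)\in\overline E\cup M$, and let
\[
W=\{X(\omega,t):0<t<t(\omega)\}.
\]
The function $t(\omega)$ is piecewise smooth with bounded derivative, and it can jump only at rays through a vertex of $E$. Let $\Lambda\subset\overline W$ be the closed curve traced by $X(\omega,t(\omega))$, with the jumps filled by segments of rays.

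The curve $\Lambda$ consists of nonoverlapping arcs of $\partial E$ and of finitely many open arcs outside $\overline E$ with endpoints on $\partial E$. We call the latter {\em bridges}. Since the endpoints of each $M_j$ lie in $E$, there are two kinds of bridge. One is a single jump segment. The other is a subarc of some $M_j$, possibly continued at either end by a jump segment. A bridge of the second kind lies on the boundary of a convex set with interior in $W$, namely the intersection of $P_j$ with a sector of vertex $\tau_j$. So every bridge is a simple polygonal arc which has $W$ along one side, and its angles on that side are at most $\pi$.

A bridge $\sigma$ is a crosscut of the exterior of $E$. Together with an arc $\gamma_\sigma\subset\partial E$ it bounds a polygon $U_\sigma$ disjoint from $E$, and $U_\sigma\subset\subset\Omega$ by simple connectivity. The set $W\cup(\C\setminus\Omega)$ is connected, unbounded and disjoint from $\overline E\cup\Lambda$. Hence $U_\sigma$ does not meet $W$, and so it does not meet $\Lambda$. This has two consequences. First, the interior angles of $U_\sigma$ along $\sigma$ are at least $\pi$. Second, the sets $U_\sigma$ are distinct components of $\C\setminus(\overline E\cup\Lambda)$, so the arcs $\gamma_\sigma$ overlap neither each other nor $\Lambda\cap\partial E$.

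Step 2. We claim that $L(\sigma)\le L(\gamma_\sigma)$. Let $f$ map the upper half of the unit disc conformally onto $U_\sigma$, with the diameter going to $\sigma$. The function $v=\log|f'|-\log(d\circ f)$ is subharmonic, because $-\log d$ is a continuous supremum of harmonic functions. Extend it by $v(\bar z)=v(z)$.

Near all but finitely many points of the diameter, Schwarz reflection and the local symmetry of $d$ show that the extension is given by the same formula, so it is subharmonic there. Near the remaining points $f'$ is bounded, since the angles are at least $\pi$. Thus $v$ is bounded above there, and these singularities are removable. Near the unit circle $e^v$ is continuous, apart from finitely many points $\zeta$ of the circle where it is $O(|z-\zeta|^{-\mu})$ with $\mu<1$. We may therefore let $\rho\to1$ in (\ref{fejer}), and the claim follows.

By Step 1 we conclude that $L(\Lambda)\le L(\partial E)$. Near each jump point $\omega_0$ we replace $t(\omega)$ by $\min\{t(\omega),t(\omega_0)+k|\omega-\omega_0|\}$, with $k$ large. We obtain a positive Lipschitz function $e^y\le t\le T$. Put $m=\ell'e^{-y}+\theta'\ge0$. By (\ref{coord}) and (\ref{Fbounds}), for $k$ large enough,
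\begin{equation}\label{len}
\kappa L(\partial E)+\epsilon\ge\kappa\int_S\sqrt{m^2+y'^2}\,d\omega\ge\int_S\big(m+F(m,y')\big)d\omega .
\end{equation}

Step 3. Let $0<\delta<\min e^y$. The set $E$ contains no point $X(\omega,t)$ with $0<t<e^{y(\omega)}$. Hence, by (\ref{nagy}) and (\ref{coord}),
\[
A(E)\le\int_\delta^1\frac{2\pi-2\pi t}{t^2}dt-\int_S\int_\delta^{e^y}\frac{\ell'+t\theta'}{t^2}dt\,d\omega=\int_S(m-y\theta')\,d\omega ,
\]
where we used $\int_S\ell'd\omega=2\pi=-\int_S\theta'd\omega$. Subtracting this from (\ref{len}) gives (\ref{deficit}). \hfill$\Box$

It remains to prove that $J(S)\ge0$, and it is here that the exterior of $\Omega$ enters. An open disc disjoint from $\Omega$ cannot touch $\partial\Omega$ at a corner. It can touch only at interior points of the arcs $I_j$, where it is externally tangent to $D_j$.

A {\em bay} consists of a proper subinterval $[\omega_-,\omega_+]$ of $S$ and a disc $B(o,r)$ disjoint from $\Omega$, with two properties. The disc touches $\partial\Omega$ at the distinct points $\tau(\omega_\pm)$. Moreover, the two radii to these points and the arc $\tau([\omega_-,\omega_+])$ enclose a bounded Jordan domain $G$ disjoint from $\Omega$.

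The two points lie on different circles, so every bay contains a corner. Let $\theta_\pm=\theta(\omega_\pm)$, with $\theta$ continuous on the interval. Since $\partial G$ has total turning $2\pi$, the number
\[
2\beta:=\theta_+-\theta_-
\]
is the interior angle of $G$ at $o$. Hence $0<\beta<\pi$, and the {\em front arc} $\{o+re^{i\vartheta}:\theta_-<\vartheta<\theta_+\}$ lies in $\overline G$.

\begin{lem}\label{bay}
Let $\Omega$ be admissible and let $y\le\log T$ be Lipschitz on $S$. Then for every bay
\begin{equation}\label{bayineq}
J([\omega_-,\omega_+])\ge V\big(r,\beta,y(\omega_-),y(\omega_+)\big).
\end{equation}
\end{lem}
{\em Proof.} We use induction on the number of corners in the bay. Suppose first that the front arc meets $\partial\Omega$. The radius to such a point splits the bay into two bays with the same disc, each with fewer corners. Then (\ref{bayineq}) follows from the induction hypothesis and Lemma \ref{model} (ii). This case cannot occur for a bay with one corner.

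Suppose now that the front arc does not meet $\partial\Omega$, and let $\tau(\omega_-)\in I_j$, $\tau(\omega_+)\in I_k$.

Step 1. We slide the disc into $G$, keeping it externally tangent to $D_j$ and $D_k$. Its centre moves on the line or branch of hyperbola
\[
|o-z_j|-R_j=|o-z_k|-R_k ,
\]
the common value being the radius $r$. We parametrize this curve by arc length $\lambda$, so that the given disc corresponds to $\lambda=0$ and $\dot o=-e^{i(\theta_++\theta_-)/2}$. The centre then enters $G$ as $\lambda$ decreases. Write $\ell_\pm=\ell(\omega_\pm)$. Differentiating $\tau(\omega_\pm)=o+re^{i\theta_\pm}$ gives
\begin{equation}\label{kin}
\dot r=\cos\beta,\qquad\dot\ell_\pm=\pm\sin\beta+r\dot\theta_\pm .
\end{equation}
Since $\dot\theta_-=-\dot\ell_-/R_j$ and $\dot\theta_+=-\dot\ell_+/R_k$, we get $\dot\omega_-<0<\dot\omega_+$. Thus the interval shrinks as $\lambda$ decreases.

The outward normal velocity of the circle at $o+re^{i\vartheta}$ is $\cos\beta-\cos(\vartheta-\frac{\theta_++\theta_-}2)$. So, as $\lambda$ decreases, the front arc advances and the opposite arc retreats into the previous disc. Near the two points of tangency $\Omega$ coincides with $D_j$ and $D_k$. It follows that, as long as $r>0$ and the front arc does not meet $\partial\Omega$, we can decrease $\lambda$ a little further and still have a bay with these two properties.

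Let $]\lambda_0,0]$ be the maximal interval of such bays. For $\lambda\in]\lambda_0,0[$ the centre stays in the original domain $G$. Indeed, it cannot reach $\partial\Omega$ or return to $o(0)$. Nor can it reach another point of the two original radii, since such a point has only one nearest point in $\overline\Omega$. As $G$ is bounded, $\lambda_0$ is finite.

Step 2. For $\lambda\in]\lambda_0,0]$ put $y_\pm=y(\omega_\pm)$, $\xi=(r,\beta,y_-,y_+)$ and
\[
g(\lambda)=J([\omega_-,\omega_+])-V(\xi).
\]
This function is locally Lipschitz, and we claim that it is nondecreasing. Fix $\lambda$ outside a null set and take $b_\pm,q_\pm,\cE,Q$ from Lemma \ref{model} (iii). We use $b=b_\pm$ in (\ref{F}) at the two ends of the interval. By (\ref{kin}), (\ref{energy}) and (\ref{key}),
\begin{eqnarray*}
\frac{d}{d\lambda}J([\omega_-,\omega_+])&\ge&\sum_\pm\pm\Big(a(b_\pm)(\dot\ell_\pm e^{-y_\pm}+\dot\theta_\pm)+b_\pm\dot y_\pm+y_\pm\dot\theta_\pm\Big)\\
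&=&(q_++q_-)\sin\beta+2\cE\dot\beta-b_-\dot y_-+b_+\dot y_+\\
&\ge&(Q,2\cE,-b_-,b_+)\cdot\dot\xi .
\end{eqnarray*}
By (\ref{super}), the last expression equals $\frac{d}{d\lambda}V(\xi)$ wherever $\xi$ and $V(\xi)$ are differentiable in $\lambda$. This proves the claim.

Step 3. It now suffices to show that $\lim_{\lambda\to\lambda_0}g(\lambda)\ge0$. If $r(\lambda_0)>0$, the limiting configuration is a bay with the same corners. By maximality its front arc meets $\partial\Omega$, so the case treated at the start applies.

If $r(\lambda_0)=0$, the two points of tangency converge to the same point. Since the intervals are nested and $\partial\Omega$ is a simple curve, this point is a corner and the intervals shrink to its fan $S'$. On $S'$ we have $\ell'=0$ and $\theta'=1$. Hence $J(S')={\cal I}(\xi(\lambda_0),\eta)$, where ${\cal I}$ is given by (\ref{I}) and $\eta$ is determined by the restriction of $y$ to $S'$. The function ${\cal I}(\cdot,\eta)$ is continuous up to $r=0$ and dominates $V$. Therefore $\limsup_{\lambda\to\lambda_0}V(\xi)\le J(S')$, as required. \hfill$\Box$

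We can now prove the main result.

\begin{thm}[Sharp $L^1$ inequality]\label{main}
Let $\Omega\subsetneq\R^2$ be a simply connected domain. Then
\begin{equation}\label{mainineq}
\int_\Omega\frac{|u|}{d^2}dx\le\sqrt{1+\frac{\pi^2}{4}}\int_\Omega\frac{|\nabla u|}{d}dx,\qquad u\in C_c^\infty(\Omega).
\end{equation}
Equivalently, $A(E)\le\kappa L(\partial E)$ for all piecewise smooth $E\subset\subset\Omega$. The constant is best possible for the slit plane $\C\setminus[0,\infty[$, and for every simply connected domain which coincides with it near the origin.
\end{thm}
{\em Proof.} By Lemma \ref{red} it suffices to consider a polygon $E\subset\subset\Omega$. Let $\delta>0$ be small. Choose finitely many points $z\in E$ that are $\delta$-dense in $\overline E$. About each of them take a disc of radius between $d(z)-\delta$ and $d(z)$, with the circles in general position. These discs cover $\overline E$ and have connected union. The outer boundary of the union encloses a domain $\Omega'$, which lies in $\Omega$ by simple connectivity, and
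\[
d_\Omega-3\delta\le d_{\Omega'}\le d_\Omega\qquad\mbox{on }\overline E .
\]
Since $\delta$ is arbitrary, we may replace $\Omega$ by $\Omega'$. For a disc $h_1=1$. Hence, after a dilation, we may assume that $\Omega$ and $E$ are as in Lemma \ref{graph}, and we must show that $J(S)\ge0$.

The boundary of the convex hull of $\Omega$ is a $C^1$ curve made of subarcs of the $I_j$ and of finitely many segments. Let $S_0\subset S$ correspond to the subarcs. On $S_0$ we have $\theta'=-1/R$ and $y\le\log R\le R-1$, where $R$ is the radius of the arc in question. Moreover $\int_{S_0}R^{-1}d\omega=2\pi$. Since $F\ge0$,
\[
J(S_0)\ge\int_{S_0}\frac{1-R}{R}\,d\omega\ge2\pi-|\partial\Omega|=0 .
\]

Each component $S'$ of $S\setminus S_0$ corresponds to the part of $\partial\Omega$ lying behind one of the segments. The line containing that segment meets $\overline\Omega$ only at its two endpoints, where it is tangent to two of the discs $D_j$. For large $r$, take the disc of radius $r$ that is externally tangent to these two discs and has its centre on the outer side of the line. It is disjoint from $\Omega$ and defines a bay, whose interval tends to $S'$ as $r\to\infty$. By Lemma \ref{bay} and Lemma \ref{model} (i), $J(S')\ge0$. Thus $J(S)\ge0$, and (\ref{mainineq}) follows.

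Finally, in the slit plane consider the sets
\[
E=\{z:\epsilon<|z|<1,\ \varphi<\arg z<2\pi-\varphi\},\qquad0<\varphi<\pi/2 .
\]
Here $d=|z|$ for ${\rm Re}\,z\le0$ and $d=|{\rm Im}\,z|$ otherwise. Hence, as $\epsilon\to0$,
\[
A(E)=(\pi+2\cot\varphi)\log\frac1\epsilon,\qquad L(\partial E)=\frac{2}{\sin\varphi}\log\frac1\epsilon+O(1).
\]
The quotient tends to $\frac\pi2\sin\varphi+\cos\varphi$, which equals $\kappa$ when $\tan\varphi=\pi/2$. By dilation these sets can be placed in any neighbourhood of the origin. \hfill$\Box$

Combining Theorem \ref{main} with Lemma \ref{red} (i) we obtain

\begin{corol}\label{cor}
Let $\Omega\subsetneq\R^2$ be a simply connected domain and $p\ge1$. Then
\[
\int_\Omega|\nabla u|^pd^{\,p-2}dx\ge\Big(\frac{2}{p\sqrt{4+\pi^2}}\Big)^p\int_\Omega\frac{|u|^p}{d^2}dx,\qquad u\in C^\infty_c(\Omega).
\]
In particular $H_2(\Omega)\ge1/(4+\pi^2)$.
\end{corol}

\begin{rem}
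The true length element corresponds to the profile $a(b)=\sqrt{\kappa^2-b^2}-1$. For this profile $\Phi=\kappa^2/(1+a)-2$, which is negative at $b=0$ because $\kappa<2$, so Step 3 in the proof of Lemma \ref{model} fails. The profile (\ref{lambert}) lies below the true one and touches it only at $b=\pm\pi/2$. These values correspond to the radial sides of the extremal sets in the slit plane, which is why the modification costs nothing.
\end{rem}

\section{Estimates for the $L^p$ Hardy constant}

We first prove the $n$-dimensional form of Ancona's theorem. The idea, loosely modelled on Loewner's method for slit domains, is to erase the complement in small steps.

\begin{thm}\label{ndim}
Let $n\ge2$ and let $\Omega\subsetneq\R^n$ be a domain whose complement has no bounded component. Then for all $s>n-2$ and $p>n-1$,
\[
h_s(\Omega)\ge\frac{s(s+2-n)}{s+1},\qquad H_p(\Omega)\ge\Big(\frac{(p-1)(p-n+1)}{p^2}\Big)^p .
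\]
\end{thm}
{\em Proof.} Let $K=\R^n\setminus\Omega$ and $R,\delta>0$. Define closed sets
\[
K_0=K\setminus B(0,R),\qquad K_{j}=\{x\in K:\dist(x,K_{j-1})\le\delta\}.
\]
Their union is open and closed in $K$ and meets every component of $K$, so it equals $K$. Each $K_{j-1}$ lies in the relative interior of $K_j$, and $K\cap\overline{B(0,R)}$ is compact. Hence $K_N=K$ for some $N$.

Put $d_j=\dist(\cdot,K_j)$ and $w_j=d_{j-1}-d_j$. Then $d_N=d$ and $0\le w_j\le\delta$ in $\Omega$. Moreover, almost everywhere in $\Omega$,
\begin{equation}\label{mono}
\nabla w_j\cdot\nabla d_j=\nabla d_{j-1}\cdot\nabla d_j-1\le0 .
\end{equation}
The function $d_j^2-|x|^2$ is concave, so ${\rm div}(d_j\nabla d_j)\le n$ in the sense of distributions. Let $u\in C_c^\infty(\Omega)$. Testing this inequality with the nonnegative Lipschitz function $|u|w_jd_j^{-2-s}$ and using (\ref{mono}), we find
\[
(s+2-n)\int_\Omega|u|\frac{w_j}{d_j^{2+s}}dx\le\int_\Omega|\nabla u|\frac{w_j}{d_j^{1+s}}dx .
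\]
We add these inequalities for $j=1,\dots,N$. As $\delta\to0$, the Riemann sums $\sum_jw_jd_j^{-\mu}$ converge to $\int_d^{d_0}t^{-\mu}dt$, uniformly on the support of $u$. Letting then $R\to\infty$, we obtain
\[
\frac{s+2-n}{s+1}\int_\Omega\frac{|u|}{d^{1+s}}dx\le\frac1s\int_\Omega\frac{|\nabla u|}{d^s}dx .
\]
This is the first assertion, and the second follows from Lemma \ref{red} (i). \hfill$\Box$

The complement of a line (a half-plane, if $n=2$) has Hardy constant $((p-n+1)/p)^p$ for $p>n-1$. So the bound for $H_p$ differs from the best uniform constant at most by the factor $c_p$, and $c_p\ge1/4$ for $p\ge2$. This covers all exponents allowed in the theorem when $n\ge3$.

In the plane the factor $c_p$ degenerates as $p\to1$. There we use a local version of (\ref{nagy2}) instead.

\begin{lem}\label{local}
There is an absolute constant $c$ with the following property. If $\Omega\subsetneq\R^2$ is a domain, $E\subset\subset\Omega$ is a polygon, $t>0$ and $k\ge2$, then
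\begin{equation}\label{localineq}
|E\cap\{d<t\}|\le\Big(1+\frac ck\Big)\,t\,|\partial E\cap\{d<7kt\}| .
\end{equation}
\end{lem}
{\em Proof.} Put $E_t=E\cap\{d<t\}$, which we may assume nonempty, and note that $d_E<t$ on $E_t$. Let $Y=\{x:\dist(x,E_t)<2kt\}$. Fix $x\in Y$ and set $\mu(R)=|E\cap B(x,R)|$.

For almost every $R>t$ the components of $E\cap B(x,R)$ are Jordan domains, with total perimeter $|\partial E\cap B(x,R)|+\mu'(R)$. Their boundary layers of width $t$ cover the two disjoint sets $E_t\cap B(x,R-t)$ and $E\cap\{R-t<|z-x|<R\}$. Hence by (\ref{nagy2})
\begin{equation}\label{balls}
|E_t\cap B(x,R-t)|\le t|\partial E\cap B(x,R)|+t\mu'(R)-\mu(R)+\mu(R-t).
\end{equation}
We average in $R$ against a smooth probability density $\psi$ supported in $[kt,2kt]$, with $|\psi''|\le c(kt)^{-3}$. The last three terms in (\ref{balls}) contribute
\[
\int\mu(R)\big(\psi(R+t)-\psi(R)-t\psi'(R)\big)dR\le\frac{c}{k^2}\,\mu(2kt).
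\]

We claim that $\mu(2kt)\le ckt\,|\partial E\cap B(x,4kt)|$. Since $x\in Y$, the curve $\partial E$ meets $B(x,3kt)$. If it leaves $B(x,4kt)$, its length in that ball is at least $kt$, and the claim follows. Otherwise $|E|\le2kt|\partial E|$ by the divergence theorem, and the claim follows again.

Finally we integrate the averaged inequality over $x\in Y$. On all the balls $B(x,4kt)$ we have $d<7kt$. With $Z=\int R^2\psi\,dR\ge(kt)^2$, Fubini's theorem gives
\[
\pi\Big(1-\frac1k\Big)^2Z\,|E_t|\le\Big(\pi Z+\frac ck(kt)^2\Big)\,t\,|\partial E\cap\{d<7kt\}| ,
\]
which implies (\ref{localineq}). \hfill$\Box$

\begin{thm}\label{pone}
Let $H_p^*$ be the infimum of $H_p(\Omega)$ over all simply connected domains $\Omega\subsetneq\R^2$. There is an absolute constant $c$ such that, for $1<p\le3/2$,
\[
1-c\,(p-1)\log\frac1{p-1}\le\Big(\frac{p}{p-1}\Big)^pH_p^*\le1 .
\]
\end{thm}
{\em Proof.} The disc gives the upper bound. For the lower bound let $s=p-1$ and let $E\subset\subset\Omega$ be a polygon. We multiply (\ref{localineq}) by $(1+s)t^{-2-s}$ and integrate over $t>0$. This yields
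\[
\int_E\frac{dx}{d^{1+s}}\le\Big(1+\frac ck\Big)\frac{(1+s)(7k)^s}{s}\int_{\partial E}\frac{|dz|}{d^s}.
\]
Taking $k=1/s$ and using Lemma \ref{red} (ii), we get
\[
h_s(\Omega)\ge\frac{s}{1+cs\log(1/s)} .
\]
The conclusion follows from Lemma \ref{red} (i). \hfill$\Box$

\begin{rem}
The exact value of $H_p^*$ for a fixed $p>1$, and in particular for $p=2$, is left open here. Since Theorem \ref{main} is sharp, $1/(4+\pi^2)$ is the best uniform bound for $H_2$ that Cheeger's inequality $H_2\ge h_1^2/4$ can give.
\end{rem}

\end{document}
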